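\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\O{\Omega}
\def\S{\Sigma}
\def\G{\Gamma}
\def\p{\partial}
\def\e{\varepsilon}
\def\s{\sigma}
\def\<{\langle}
\def\>{\rangle}
\def\rr{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An Alexandrov type theorem for liquid lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weightless drop in equilibrium on an asymptotically flat interface between two other fluids is the standard lens. This holds in $\rr^{n+1}$, $n\ge2$, for all surface tensions satisfying the strict triangle inequalities, with no assumption of minimality, stability, symmetry or topology. Under a decay condition, we also classify the drops in equilibrium at a simplicial junction of several films. Both results follow from a Heintze-Karcher type inequality for partitions, which we obtain by inserting the solution of a transmission problem into Reilly's formula.
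\end{abstract}

\maketitle

\section{Introduction}

Round spheres are the only connected closed embedded hypersurfaces of constant mean curvature in $\rr^{n+1}$. This is Alexandrov's theorem \cite{Al}, and it classifies all critical points of the isoperimetric problem. Reilly \cite{Re} proved it by an integral formula. Ros \cite{Ro} recast that proof by comparing Minkowski's formula with the Heintze-Karcher inequality \cite{HK}
\begin{equation}\label{hk}
\int_{\p\O}\frac nH\,dA\ge(n+1)|\O|.
\end{equation}

For a drop on a flat rigid wall, the corresponding theorem is due to Wente \cite{We}. Jia-Xia-Zhang \cite{JXZ} extended the method of Reilly and Ros to drops with an acute contact angle. They solve a mixed boundary value problem with a constant Neumann datum on the wall. Because the datum is constant, the contribution of the wall to Reilly's formula reduces to an integral over the contact line. Arbitrary angles and wedges were treated afterwards by Jia-Wang-Xia-Zhang \cite{JWXZ}, by a different method.

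Now let the drop rest on an interface between two other fluids, so that the support is itself unknown. More generally, let $\rr^{n+1}$, $n\ge2$, be divided into chambers $E_i$. The interface $\S_{ij}$ between $E_i$ and $E_j$ has a tension $\s_{ij}=\s_{ji}>0$, a unit normal $\nu_{ij}$ pointing into $E_j$, and mean curvature $H_{ij}$. Three interfaces meet along the junction $\G_{ijl}$. The partition is called \emph{stationary} if there are constants $p_i$, the pressures, such that
\begin{align}
\s_{ij}H_{ij}&=n(p_i-p_j)&&\text{on }\S_{ij},\label{laplace}\\
\s_{ij}\nu_{ij}+\s_{jl}\nu_{jl}+\s_{li}\nu_{li}&=0&&\text{on }\G_{ijl}.\label{neumann}
\end{align}
These are the Euler-Lagrange equations of $\sum\s_{ij}|\S_{ij}|$ under volume constraints. The basic solution with one bounded and two unbounded chambers is the \emph{standard lens}. Its drop is the intersection of two balls, and its film $\S_{12}$ is the part outside the drop of the hyperplane through the rim.

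Alama-Bronsard-Vriend \cite{ABV} proved that, for equal tensions, the lens is the only local minimizer in the plane. Novaga-Paolini-Tortorelli \cite{NPT} showed that the lens and several related partitions are locally minimizing in higher dimensions, and left their uniqueness open. Bronsard-Novack \cite{BN} proved that the lens is the only local minimizer if $\s_{01}=\s_{02}$, where $E_0$ is the drop. For $n+1\ge8$ they assume planar growth at infinity, and without this assumption there are other local minimizers in many dimensions \cite{BNNS}. For bounded clusters we refer to Milman-Neeman \cite{MN} and to the recent preprints \cite{Wa,MB1,MB2} on the multi-bubble conjecture. All these results concern minimizers. For critical points, De Rosa-Tione \cite{DT} classified double and triple bubbles whose chambers are assumed convex. To our knowledge, it has remained open whether the lens is the only \emph{stationary} drop on an asymptotically flat film.

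Our aim is to answer this question. We work with \emph{regular} partitions that are \emph{conical at infinity}, as defined in Section \ref{sec2}. The second condition says that the unbounded chambers $E_1,\dots,E_m$ approach the cones
\begin{equation}\label{fan}
C_i=\{x:\<x,\xi_i\><\<x,\xi_j\>\text{ for all }j\in\{1,\dots,m\}\setminus\{i\}\},
\end{equation}
where $\xi_1,\dots,\xi_m$ are affinely independent and $|\xi_i-\xi_j|=\s_{ij}$. The unbounded chambers then have a common pressure, which we take to be zero. Assign an arbitrary vector $\xi_i$ to each bounded chamber, and put
\begin{equation}\label{wJ}
w_{ij}=\s_{ij}\nu_{ij}-(\xi_i-\xi_j)\ \text{ on }\S_{ij},\qquad
J=\frac{\<w_{ij}\wedge w_{jl},\nu_{ij}\wedge\nu_{jl}\>}{|\nu_{ij}\wedge\nu_{jl}|}\ \text{ on }\G_{ijl}.
\end{equation}
We write $\G$ for the union of the junctions. Sums involving $|E_i|$ run over the bounded chambers.

\begin{theorem}[Heintze-Karcher type inequality for partitions]\label{thmHK}
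Every stationary regular partition that is conical at infinity satisfies
\begin{equation}\label{HKpart}
\sum_{i<j}(p_i+p_j)\int_{\S_{ij}}\<w_{ij},\nu_{ij}\>\,dA\ge(n+1)\sum_ip_i^2|E_i|+\frac1n\int_\G J\,ds.
\end{equation}
Equality holds if and only if all interfaces are totally umbilical.
\end{theorem}

For a bounded cluster with unit tensions we may take all $\xi_i=0$, and \eqref{HKpart} becomes
\begin{equation}\label{cluster}
\sum_ip_i|\p E_i|\ge(n+1)\sum_ip_i^2|E_i|+\frac{\sqrt3}{2n}|\G|.
\end{equation}
For a single bubble this is \eqref{hk} with constant $H$.

The Minkowski type formula that goes with \eqref{HKpart} is
\begin{equation}\label{mink}
(n+1)\sum_ip_i|E_i|=\sum_{i<j}\int_{\S_{ij}}\<w_{ij},\nu_{ij}\>\,dA.
\end{equation}
When there is only one bounded chamber, \eqref{HKpart} and \eqref{mink} together force rigidity. This gives our main result.

\begin{theorem}[Alexandrov type theorem for a lens]\label{thmLens}
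Let $\s_{01},\s_{02},\s_{12}$ satisfy the strict triangle inequalities. Let $\rr^{n+1}$ be divided into a bounded connected open set $E_0$ and unbounded open sets $E_1,E_2$ by three smooth properly embedded hypersurfaces with boundary $\bar\S_{01},\bar\S_{02},\bar\S_{12}$, which meet only along their common boundary $\G\ne\emptyset$. Assume that \eqref{laplace} and \eqref{neumann} hold with $p_1=p_2=0$. Assume also that, outside a compact set, $\S_{12}$ is a graph of bounded slope over the exterior of a bounded region in a hyperplane. Then the partition is a standard lens.
\end{theorem}

The hypersurfaces and $\G$ may be disconnected and of any topological type. Theorem \ref{thmLens} is deduced from a result for any number of films. We say that the tensions $\s_{ij}$, $0\le i,j\le m$, are \emph{Euclidean} if $\s_{ij}=|\eta_i-\eta_j|$ for the vertices $\eta_0,\dots,\eta_m$ of a nondegenerate simplex. Equal tensions are Euclidean, and for $m=2$ the condition amounts to the strict triangle inequalities. We identify the affine hull of $\eta_1,\dots,\eta_m$ isometrically with that of $\xi_1,\dots,\xi_m$, so that $\eta_i=\xi_i$ for $i\ge1$. We let $\xi_0$ be the foot of the altitude from $\eta_0$.

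\begin{theorem}[Alexandrov type theorem at a junction]\label{thmFan}
Let $\{E_0,E_1,\dots,E_m\}$ be a stationary regular partition that is conical at infinity, with Euclidean tensions and with $\O=E_0$ as its only bounded chamber. Then $p_0>0$, and there is a point $x_0$ such that
$$E_i=(x_0+C_i)\setminus\bar\O\qquad\text{for }i=1,\dots,m.$$
Each component of $\O$ is an intersection of balls of the form
$$\bigcap_{i\in I}B\Big(c+\frac{\xi_i-\xi_0}{p_0},\frac{\s_{0i}}{p_0}\Big),\qquad c\in\rr^{n+1},\quad I=\{i:c\in x_0+\bar C_i\}.$$
\end{theorem}

For equal tensions, the cases $|I|=1,2,3,4$ are the ball, the lens, and the Reuleaux and tetrahedral drops of \cite{NPT}.

The idea of the proof comes from \cite{JXZ}. Since there is no wall, we replace their constant Neumann datum by a constant jump of the normal derivative, and we choose the jump equal to the tension:
\begin{equation}\label{trans}
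\begin{cases}
\bar\Delta f=(n+1)p_i&\text{in }E_i,\\
f|_{E_i}=f|_{E_j}&\text{on }\S_{ij},\\
\bar\nabla_{\nu_{ij}}f|_{E_i}-\bar\nabla_{\nu_{ij}}f|_{E_j}=\s_{ij}&\text{on }\S_{ij}.
\end{cases}
\end{equation}
Formally, one adds Reilly's formulas for all chambers. The second fundamental form of each interface then cancels except for its trace, as in Choi-Wang \cite{CW}. The terms containing the tangential Laplacian of $f$ reduce to an integral over $\G$, as in \cite{JXZ}. The resulting term $\int_\G J$ corresponds to the contact line term there.

To avoid regularity theory at the junctions, we mollify and use Plancherel's theorem. In this form the key inequality is a version of Tartar's quadratic inequality for divergence-free tensors \cite{Tar}. The vectors $\xi_i$ form a paired calibration in the sense of Lawlor-Morgan \cite{LM}. A Reilly identity is also among the tools of the preprint \cite{MB2} on minimizing clusters. We have not compared the two, and we claim no priority for the bounded case \eqref{cluster}.

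We remark that we assume classical regularity at the junctions, whereas \cite{BN,NPT} work with sets of finite perimeter. Also, for $m\ge3$ the rate of convergence at infinity is a hypothesis, while in Theorem \ref{thmLens} it is derived from the equations.

\section{Preliminaries}\label{sec2}

A \emph{fan} is a family of cones of the form \eqref{fan}, defined by any affinely independent vectors. A finite family of disjoint nonempty open sets $E_i\subset\rr^{n+1}$ is a \emph{regular partition} if it satisfies (R1) and (R2) below.

\begin{itemize}
\item[(R1)] Every point has a neighborhood which some $C^1$ diffeomorphism maps onto a ball centered at $0$, sending the point to $0$. The chambers that meet the neighborhood correspond one-to-one to the cones of a fan, and each is mapped onto the part of its cone in the ball.
\end{itemize}

This is the local structure found by Taylor \cite{Tay} for soap films in $\rr^3$. The interface $\S_{ij}$ is the set of points lying in $\bar E_i\cap\bar E_j$ and in the closure of no other chamber. The junction $\G_{ijl}$ is defined likewise with three chambers, and $Z$ is the set of points in the closure of at least four. By (R1), the three dihedral angles at a point of $\G$ lie in $(0,\pi)$. Let $\S$ be the union of the interfaces, $g$ its metric, $h(X,Y)=\<\bar\nabla_X\nu,Y\>$ its second fundamental form, and $H=\tr_gh$.

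\begin{itemize}
\item[(R2)] The interfaces are smooth, and $\int_\S|h|^2\,dA<\infty$.
\end{itemize}

The partition is \emph{conical at infinity} if, in addition, the following holds.

\begin{itemize}
\item[(R3)] The unbounded chambers are $E_1,\dots,E_m$, $m\ge1$. There are affinely independent $\xi_1,\dots,\xi_m$ with $|\xi_i-\xi_j|=\s_{ij}$, a number $\tau>n/2$, and a $C^1$ diffeomorphism $\Phi$ between the complements of two compact sets, which maps $C_i$ onto $E_i$ there and satisfies
$$|\Phi(x)-x|+|x|\,|D\Phi(x)-I|=O(|x|^{1-\tau}).$$
\end{itemize}

From now on we consider a stationary partition satisfying (R1)--(R3). For $1\le i<j\le m$ the interface $\S_{ij}$ has infinite area, so (R2) and \eqref{laplace} give $p_i=p_j$. We normalize this value to zero. Then the function $p=\sum p_i\mathbf 1_{E_i}$ has compact support.

On $\S_{ij}$ with $i<j$ we write $\s,\nu,w$ for $\s_{ij},\nu_{ij},w_{ij}$, and $dA$ denotes the area measure of $\S$. The normal from $C_i$ to $C_j$ is $(\xi_i-\xi_j)/\s_{ij}$. Hence (R1) and (R3) give
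\begin{equation}\label{decay}
|w|=O(|x|^{-\tau}),\qquad\<x,\nu\>=O(|x|^{1-\tau}),\qquad|\S\cap B_r(x)|\le Cr^n
\end{equation}
for all $r>0$. In particular $\int_\S|w|^2dA<\infty$. When $|\xi_i-\xi_j|=\s_{ij}$ we also have
\begin{equation}\label{excess}
\<w_{ij},\nu_{ij}\>=\frac{|w_{ij}|^2}{2\s_{ij}}.
\end{equation}
By (R1) and (R2), the normal of each interface is continuous up to the boundary and belongs to $W^{1,2}_{\rm loc}$. This justifies the integrations by parts on interfaces below.

We use the conventions $(DX)_{ab}=\p_bX_a$ and $(u\otimes v)_{ab}=u_av_b$. For matrices $A,B$ set
$$Q(A,B)=\tr A\,\tr B-\tr(AB).$$
Thus $Q(\bar\nabla^2f,\bar\nabla^2f)$ is the interior integrand in Reilly's formula. Note that
\begin{equation}\label{Qalg}
Q(I,A)=n\tr A,\qquad Q(u\otimes v,u'\otimes v')=\<u\wedge u',v\wedge v'\>.
\end{equation}
Let $\Xi=\sum\xi_i\mathbf 1_{E_i}$, and define the matrix-valued measures
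\begin{equation}\label{MK}
M=pI\,dx-\s\,\nu\otimes\nu\,dA,\qquad K=M-D\Xi=pI\,dx-w\otimes\nu\,dA.
\end{equation}

\begin{lemma}\label{lemK}
For every $X\in C_c^\infty(\rr^{n+1},\rr^{n+1})$ we have $\int Q(K,DX)=0$. Equivalently,
\begin{equation}\label{divK}
\sum_a\p_aK_{ab}=\p_b\tr K\qquad\text{for all }b.
\end{equation}
Moreover, $K_{ab}-K_{ba}$ are the components of a closed $2$-form.
\end{lemma}

\begin{proof}
Apply the divergence theorem on each interface. Along $\G_{ijl}$ the three outward conormals are obtained from $\nu_{ij},\nu_{jl},\nu_{li}$ by one and the same rotation, so the boundary terms cancel by \eqref{neumann}. By \eqref{laplace},
$$\int_\S\s\dv_\S X\,dA=n\sum_{i<j}(p_i-p_j)\int_{\S_{ij}}\<X,\nu\>\,dA=n\int p\dv X\,dx.$$
This says that $\int Q(M,DX)=0$. Two integrations by parts give $\int Q(D\Xi,DX)=0$, and the first claim follows. Finally, $M$ is symmetric, so $K_{ab}-K_{ba}=\p_a\Xi_b-\p_b\Xi_a$.
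\end{proof}

\section{Transmission problem}\label{sec3}

In the sense of distributions, \eqref{trans} is the single equation
\begin{equation}\label{trans2}
\bar\Delta f=\tr M=(n+1)p\,dx-\s\,dA.
\end{equation}
Fix a smooth radial function $\varphi\ge0$ with integral one, supported in $B_{1/2}$. Let $\varphi_\e=\e^{-n-1}\varphi(\cdot/\e)$ and $\kappa_\e=\varphi_\e*\varphi_\e$. For a distribution $U$ we write $U_\e=U*\varphi_\e$.

\begin{theorem}\label{thmTrans}
There is a solution $f\in W^{1,1}_{\rm loc}(\rr^{n+1})$ of \eqref{trans2} such that the symmetric trace-free distribution
$$W=\bar\nabla^2f-M$$
has the following properties. For every $\e>0$, both $K_\e$ and $W_\e$ belong to $L^2$, and
\begin{equation}\label{planch}
\int Q(K_\e,K_\e)\,dx=-\int|W_\e|^2\,dx.
\end{equation}
If the rows of $M$ are curl-free, then $W=0$.
\end{theorem}

\begin{proof}
By \eqref{decay} we have $\int_\S\kappa_\e(x-y)\,dA(y)\le C/\e$. Hence
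$$\int|K_\e|^2dx\le C+2\iint\kappa_\e(x-y)|w(x)||w(y)|\,dA\,dA\le C+\frac C\e\int_\S|w|^2dA<\infty.$$
Also $\int(1+|x|)^{-n}d|K|<\infty$. So if $G$ is the fundamental solution of $\bar\Delta$, then
$$F_a=\sum_b\p_bG*K_{ab}$$
defines a locally integrable vector field. Put $W=DF-K$.

For $\zeta\ne0$ let $e=\zeta/|\zeta|$ and $P=I-e\otimes e$, and write $\hat K$ for the unitary Fourier transform of $K_\e$ at $\zeta$. The Fourier transform of $DF_\e$ is $\hat K(I-P)$, so that of $W_\e$ is $-\hat KP$. In particular $W_\e\in L^2$. By \eqref{divK} we have $\hat K^Te=(\tr\hat K)e$. Since $K-K^T$ is closed, $P\hat KP$ is symmetric. With respect to the splitting $\rr e\oplus e^\perp$, therefore,
$$\hat K=\begin{pmatrix}t&0\\v&S\end{pmatrix},\qquad t=\tr\hat K,\quad S=S^T,\quad\tr S=0,$$
and
$$\widehat{W_\e}=\begin{pmatrix}0&0\\0&-S\end{pmatrix}.$$
Thus $W_\e$, and hence $W$, is symmetric and trace-free. Moreover
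$$Q(\hat K,\overline{\hat K})=|t|^2-\big(|t|^2+|S|^2\big)=-|\widehat{W_\e}|^2,$$
and Plancherel's theorem gives \eqref{planch}.

Now $D(F+\Xi)=M+W$ is symmetric, so $F+\Xi=\bar\nabla f$ for some $f\in W^{1,1}_{\rm loc}$. Taking the trace gives \eqref{trans2}.

If the rows of $M$ are curl-free, so are those of $K=M-D\Xi$. Then $\hat KP=0$, and $W=0$.
\end{proof}

Inside each chamber, $W$ is the trace-free Hessian of $f$.

\section{The case of several bounded chambers}\label{sec4}

In this section the number of bounded chambers is arbitrary. We begin with the Reilly type formula for the solution $f$ of Theorem \ref{thmTrans}.

\begin{proposition}\label{propReilly}
We have $W\in L^2(\rr^{n+1})$ and
\begin{equation}\label{reilly}
\begin{aligned}
\int|W|^2dx={}&n\sum_{i<j}(p_i+p_j)\int_{\S_{ij}}\<w,\nu\>\,dA\\
&-n(n+1)\sum_ip_i^2|E_i|-\int_\G J\,ds.
\end{aligned}
\end{equation}
\end{proposition}

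\begin{proof}
By \eqref{planch} and Lemma \ref{lemLimit} in the appendix, $\int|W_\e|^2dx$ converges to the right-hand side as $\e\to0$. In particular $W_\e$ is bounded in $L^2$. Hence $W\in L^2$, and then $W_\e\to W$ in $L^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmHK}]
Inequality \eqref{HKpart} follows from \eqref{reilly}, and equality holds exactly when $W=0$.

Suppose that $W=0$, so that $\bar\nabla^2f=M$. On each component of $E_i$ we have $\bar\nabla f=p_ix+{\rm const}$. Comparing the singular parts on $\S_{ij}$ gives
\begin{equation}\label{jump}
\bar\nabla f|_{E_i}-\bar\nabla f|_{E_j}=\s_{ij}\nu_{ij}.
\end{equation}
So $\s_{ij}\nu_{ij}-(p_i-p_j)x$ is locally constant on $\S_{ij}$, and $\S_{ij}$ is totally umbilical.

Conversely, suppose that all interfaces are totally umbilical. By \eqref{laplace} this means $\s_{ij}h=(p_i-p_j)g$. Let $v$ be a constant vector and let $A$ be a smooth compactly supported field of antisymmetric matrices. Put $Y_b=\sum_c\p_cA_{bc}$, and on $\S$ put $T_c=\sum_b\nu_bA_{bc}$. Then $T$ is tangent to $\S$ and $\dv_\S T=\<\nu,Y\>$. Integration by parts gives
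\begin{align*}
\int p\<v,Y\>\,dx&=-\sum_{i<j}(p_i-p_j)\int_{\S_{ij}}\<v,T\>\,dA,\\
-\int_\S\s\<v,\nu\>\<\nu,Y\>\,dA&=\int_\S\s\,h(v^T,T)\,dA.
\end{align*}
There is no contribution from $\G$ in the second line. Indeed, let $\mu$ denote the outward conormal, and orient the three interfaces at a junction cyclically. Then $\<T,\mu\>=A(\nu,\mu)$ has the same value on all three, and \eqref{neumann} applies.

Adding the two lines, we obtain $\int\<Mv,Y\>=0$. As $v$ and $A$ are arbitrary, the rows of $M$ are curl-free. By Theorem \ref{thmTrans}, $W=0$.
\end{proof}

To obtain \eqref{cluster}, take $m=1$, all $\s_{ij}=1$ and all $\xi_i=0$. Then $w=\nu$ and $J=\sin(2\pi/3)$.

\section{The case of one bounded chamber}\label{sec5}

We first prove the Minkowski type formula, which is valid for any number of bounded chambers.

\begin{proposition}\label{propMink}
Identity \eqref{mink} holds.
\end{proposition}

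\begin{proof}
Let $\chi_R$ be a cutoff function which equals $1$ on $B_R$, is supported in $B_{2R}$, and satisfies $|\bar\nabla\chi_R|\le C/R$. Apply Lemma \ref{lemK} to $X=\chi_Rx$. For large $R$, \eqref{Qalg} gives
$$n\int\chi_R\tr K=\int_\S\big(\<w,\nu\>\<x,\bar\nabla\chi_R\>-\<w,\bar\nabla\chi_R\>\<x,\nu\>\big)\,dA.$$
By \eqref{decay} and \eqref{excess}, the right-hand side is $O(R^{n-2\tau})$ and $\tr K$ is a finite measure. Letting $R\to\infty$ we get $\int\tr K=0$, which is \eqref{mink}.
\end{proof}

Now assume the hypotheses of Theorem \ref{thmFan}. Translating all the $\xi_i$ by the same vector changes neither the fan nor $w$, so we may assume $\xi_0=0$. If $\rho>0$ is the length of the altitude from $\eta_0$, then
\begin{equation}\label{altitude}
\s_{0i}^2=|\xi_i|^2+\rho^2\qquad\text{for }i=1,\dots,m.
\end{equation}

\begin{lemma}\label{lemJ}
With this choice of $\xi_0$, we have $J\ge0$ on $\G$.
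\end{lemma}

\begin{proof}
Fix a point of $\G_{ijl}$ and let $\Pi$ be the normal plane of $\G$ there. The triples
$$(\s_{ij}\nu_{ij},\ \s_{jl}\nu_{jl},\ \s_{li}\nu_{li})\quad\text{and}\quad(\eta_i-\eta_j,\ \eta_j-\eta_l,\ \eta_l-\eta_i)$$
both sum to zero and have the same lengths. So a linear isometry defined on $\Pi$ maps the first triple to the second. Compose it with the orthogonal projection that sends each $\eta_a$ to $\xi_a$. We obtain a linear map $L:\Pi\to\rr^{n+1}$ with $\|L\|\le1$ and
$$w_{ij}=(I-L)\s_{ij}\nu_{ij},\qquad w_{jl}=(I-L)\s_{jl}\nu_{jl}.$$
If $P_\Pi$ is the orthogonal projection onto $\Pi$, it follows that
$$J=\s_{ij}\s_{jl}\,|\nu_{ij}\wedge\nu_{jl}|\,\det(I_\Pi-P_\Pi L).$$
The function $t\mapsto\det(I_\Pi-tP_\Pi L)$ equals $1$ at $t=0$ and has no zero in $[0,1)$. Hence it is nonnegative at $t=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmFan}]
\emph{Step 1: the films are flat and $W=0$.} Set
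$$\mathcal A=\sum_{i=1}^m\int_{\S_{0i}}\big(\s_{0i}+\<\xi_i,\nu_{0i}\>\big)\,dA,\qquad
\mathcal E=\sum_{1\le i<j\le m}\int_{\S_{ij}}\frac{|w_{ij}|^2}{2\s_{ij}}\,dA.$$
By \eqref{altitude} we have $\mathcal A>0$. By \eqref{excess}, formula \eqref{mink} reads
$$(n+1)p_0|\O|=\mathcal A+\mathcal E.$$
Hence $p_0>0$, and after a dilation we may assume $p_0=1$. Formula \eqref{reilly} reads
$$\int|W|^2dx=n\mathcal A-n(n+1)|\O|-\int_\G J\,ds.$$
Combining the two identities, we find
\begin{equation}\label{key}
\int|W|^2dx+n\,\mathcal E+\int_\G J\,ds=0.
\end{equation}
By Lemma \ref{lemJ} all three terms are nonnegative, so all three vanish. Therefore
\begin{equation}\label{flat}
\bar\nabla^2f=M,\qquad\nu_{ij}=\frac{\xi_i-\xi_j}{\s_{ij}}\ \text{ on }\S_{ij}\text{ for }i,j\ge1.
\end{equation}

\emph{Step 2: the components of $\O$ are convex.} Since $M\le I\,dx$, the function $u=f-|x|^2/2$ is concave. On a component $\O'$ of $\O$ it agrees with an affine function $\ell$. Then $u\le\ell$ everywhere, and the set $\{u=\ell\}$ is convex. Its interior meets no $E_i$ with $i\ge1$, because $\bar\nabla^2u=-I$ there. By (R1) this interior lies in $\O$, and so it equals $\O'$.

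By (R1) and compactness, $\O$ has finitely many components, and their closures are disjoint. As they are convex, $\rr^{n+1}\setminus\bar\O$ is connected. On this set $D(\bar\nabla f-\Xi)=K=0$ by \eqref{flat}. After subtracting a linear function from $f$, we may thus assume that $\bar\nabla f=\xi_i$ in $E_i$ for all $i\ge1$.

\emph{Step 3: continuation of the films through the drops.} In a component $\O'$ we have $\bar\nabla f=x-c$ for some point $c$. Take $c$ as the origin while we discuss $\O'$. By \eqref{jump} and \eqref{altitude}, on $\S_{0i}\cap\p\O'$ we have
\begin{equation}\label{spheres}
\s_{0i}\nu_{0i}=x-\xi_i,\qquad|x|^2-\rho^2=2\<x,\xi_i\>,\qquad2\s_{0i}\<x,\nu_{0i}\>=|x|^2+\rho^2.
\end{equation}
The last identity and the convexity of $\O'$ show that $0\in\O'$.

Let $\psi$ be the positively $1$-homogeneous function which equals $(|x|^2-\rho^2)/2$ on $\p\O'$. It is Lipschitz, and by \eqref{spheres} it equals $\<x,\xi_i\>$ on the cone over $\S_{0i}\cap\p\O'$. Also $f-\psi$ is constant on $\p\O'$. Replace $f$ in $\O'$ by $\psi$ plus this constant, and do the same in every component.

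The result is a Lipschitz function $\tilde f$ on $\rr^{n+1}$ whose gradient takes only the values $\xi_1,\dots,\xi_m$. The gradient does not jump across $\S_{0i}$. Up to a set of $n$-dimensional measure zero, its jump set consists of the films $\S_{ij}$, $i,j\ge1$, and of the cones in the components $\O'$ over $\G_{0ij}\cap\p\O'$.

By \eqref{spheres}, such a cone lies in the hyperplane $\{\<x,\xi_i-\xi_j\>=0\}$. Let $\mu_{0i}$ be the outward conormal of $\S_{0i}$ along $\G_{0ij}$. The dihedral angle of $\O$ is less than $\pi$, so
$$\<\mu_{0i},\xi_i-\xi_j\>=\<\mu_{0i},\s_{0j}\nu_{0j}-\s_{0i}\nu_{0i}\>=\s_{0j}\<\mu_{0i},\nu_{0j}\>>0.$$
Thus, near the cone, the region where $\bar\nabla\tilde f=\xi_i$ lies on the side $\{\<x,\xi_i-\xi_j\><0\}$.

Together with \eqref{flat}, this shows that the unit normal from $\{\bar\nabla\tilde f=\xi_i\}$ into $\{\bar\nabla\tilde f=\xi_j\}$ is $(\xi_i-\xi_j)/\s_{ij}$ on the whole jump set. There the Hessian of $\tilde f$ has the density
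$$-\s_{ij}^{-1}(\xi_i-\xi_j)\otimes(\xi_i-\xi_j)\le0.$$
Hence $\tilde f$ is concave.

\emph{Step 4: conclusion.} A concave function is the infimum of its tangent planes, so
$$\tilde f=\min_{1\le i\le m}\big(\<x,\xi_i\>+a_i\big)$$
for some constants $a_i$. Since the $\xi_i$ are affinely independent, these $m$ affine functions agree at some point $x_0$. Then $\bar\nabla\tilde f=\xi_i$ on $x_0+C_i$, and therefore $E_i=(x_0+C_i)\setminus\bar\O$.

Return to a component $\O'$, with its point $c$ as the origin. Near $0$ we have
$$\psi=\tilde f-\tilde f(0)=\min_{i\in I}\<x,\xi_i\>,\qquad I=\{i:0\in x_0+\bar C_i\}.$$
By homogeneity, $\psi$ is given by this minimum everywhere. The function $t\mapsto(t^2-\rho^2)/(2t)$ is increasing for $t>0$, so the definition of $\psi$ and \eqref{altitude} give
$$\O'=\{|x|^2-\rho^2<2\psi(x)\}=\bigcap_{i\in I}B(\xi_i,\s_{0i}).$$
Undoing the dilation, we obtain the stated form.
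\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmLens}]
By \eqref{neumann} and the strict triangle inequalities, the three hypersurfaces are pairwise transversal along $\G$, with dihedral angles in $(0,\pi)$. They can therefore be straightened simultaneously near each point of $\G$, and (R1) holds.

The film $\S_{12}$ is minimal. We use the classical expansion of an exterior minimal graph of bounded slope; see Bers \cite{Be} for $n=2$ and Schoen \cite[Propositions 1 and 3]{Sc}. It states that, after a rigid motion, the end is the graph of a function $u$ on the exterior of a ball in $\rr^n$ with
$$u(y)=a\log|y|+O(|y|^{-1})\ \text{ if }n=2,\qquad u(y)=O(|y|^{2-n})\ \text{ if }n\ge3.$$
By interior elliptic estimates, these expansions may be differentiated.

For $n=2$, apply the divergence theorem to the vertical vector $e_3$ on $\S_{01}$, on $\S_{02}$, and on the part of $\S_{12}$ cut off by the curve over $\{|y|=R\}$. The terms on $\G$ cancel by \eqref{neumann}. The curvature terms sum to $np_0\int_{\p E_0}\<e_3,\nu\>\,dA=0$. So the vertical flux of the film through that curve vanishes. This flux tends to $2\pi a$ as $R\to\infty$, and hence $a=0$.

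In every dimension we now have
$$|u|+|y||Du|+|y|^2|D^2u|=O(|y|^{1-\tau}),\qquad\tau=\max\{2,n-1\}>\frac n2.$$
This gives (R2). We may assume that $E_1$ lies above the end. Then (R3) holds with
$$\xi_1=-\xi_2=-\tfrac12\s_{12}e_{n+1},\qquad\Phi(y,t)=\big(y,\,t+\chi(t/|y|)u(y)\big),$$
where $\chi\in C_c^\infty(-1,1)$ and $\chi(0)=1$.

Theorem \ref{thmFan} now applies with $m=2$. Since $E_0$ is connected and $\G\ne\emptyset$, we must have $I=\{1,2\}$. So $E_0$ is the intersection of two balls and the film is flat. That is, the partition is a standard lens.
\end{proof}

\appendix
\section{The junction term in Reilly's formula}

This appendix contains the limit used in Proposition \ref{propReilly}.

\begin{lemma}\label{lemLimit}
As $\e\to0$,
$$\int Q(K_\e,K_\e)\,dx\to n(n+1)\sum_ip_i^2|E_i|-n\sum_{i<j}(p_i+p_j)\int_{\S_{ij}}\<w,\nu\>\,dA+\int_\G J\,ds.$$
\end{lemma}

\begin{proof}
By \eqref{Qalg} and \eqref{MK},
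\begin{align*}
\int Q(K_\e,K_\e)\,dx={}&n(n+1)\int(p*\varphi_\e)^2dx-2n\int_\S(p*\kappa_\e)\<w,\nu\>\,dA\\
&+\iint_{\S\times\S}\kappa_\e(x-y)\,b(x,y)\,dA\,dA,
\end{align*}
where
$$b(x,y)=\<w(x)\wedge w(y),\nu(x)\wedge\nu(y)\>.$$
The function $p$ is bounded with compact support, and $p*\kappa_\e\to(p_i+p_j)/2$ on $\S_{ij}$. By dominated convergence, the first two terms have the required limits. It remains to show that the double integral tends to $\int_\G J\,ds$.

Take finitely many slightly shrunken charts from (R1), together with the restrictions of $\Phi$ to a family of unit balls near infinity. This gives an atlas with bounded overlap and uniform bi-Lipschitz constants, in which every sufficiently small ball lies in one chart. In each chart the partition is the intersection of a ball with a fan from a finite list. In particular, each interface is a convex subset of a hyperplane there.

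\emph{Step 1: $x$ and $y$ lie on the same interface.} Put $d=\nu(y)-\nu(x)$. Then $w(y)=w(x)+\s d$, so
$$|b(x,y)|=\s\,|\<w(x)\wedge d,\nu(x)\wedge d\>|\le C|d|^2.$$
Integrating the derivative of $\nu$ along segments in the charts, we obtain
$$\iint_{\S_{ij}\times\S_{ij},\ |x-y|<\e}|\nu(x)-\nu(y)|^2\,dA\,dA\le C\e^{n+2}\int_{\S_{ij}}|h|^2dA.$$
Since $\kappa_\e\le C\e^{-n-1}$ and $\kappa_\e$ is supported in $B_\e$, these pairs contribute $O(\e)$ by (R2).

\emph{Step 2: pairs on different interfaces, far away or near $Z$.} If $x$ and $y$ lie on different interfaces and $|x-y|<\e$, then in a chart $x$ lies within distance $C\e$ of the codimension two skeleton of the fan. Moreover,
$$\int_\S\kappa_\e(x-y)\,|b(x,y)|\,dA(y)\le C\e^{-1}(1+|x|)^{-2\tau}.$$
The set of such $x$ has area $O(\e)$ in each chart. The shell $\{r\le|x|\le r+1\}$ meets $O(r^{n-2})$ charts in which this set is nonempty. So the points with $|x|>R$ contribute at most $CR^{n-1-2\tau}$, uniformly in $\e$.

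For $\e\le\delta$, the points of this set that lie in $B_R$ and within distance $\delta$ of $Z$ have area at most $C_R\,\e\delta$. So they contribute at most $C_R\,\delta$.

The same bounds hold for the corresponding parts of $\int_\G|J|\,ds$. It therefore suffices to compute the limit after inserting a continuous cutoff function of $x$ with compact support disjoint from $Z$.

\emph{Step 3: pairs near a triple junction.} Dilate by $1/\e$ about a point of $\G_{ijl}$. The three interfaces converge in $C^1$ to three half-hyperplanes, locally uniformly in the base point. Let $\Pi$ be the normal plane of $\G$ at that point. Let $\bar\kappa$ be the function on $\Pi$ obtained by integrating $\varphi*\varphi$ over the directions tangent to $\G$. It is radial and has integral one.

Let $t,t'\in\Pi$ be the unit directions of $\S_{ij}$ and $\S_{jl}$, and let $\alpha_j$ be the angle between them. This is the dihedral angle of $E_j$. The map $(r,r')\mapsto rt-r't'$ has Jacobian $\sin\alpha_j$ and sends the positive quadrant onto a sector of opening $\pi-\alpha_j$. Hence
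$$\int_0^\infty\!\!\int_0^\infty\bar\kappa(rt-r't')\,dr\,dr'=\frac{\pi-\alpha_j}{2\pi\sin\alpha_j}.$$

By \eqref{neumann}, there is a unit $2$-vector $\omega$ in $\Pi$ such that
$$\nu_{ij}\wedge\nu_{jl}=\sin\alpha_j\,\omega,\qquad\nu_{jl}\wedge\nu_{li}=\sin\alpha_l\,\omega,\qquad\nu_{li}\wedge\nu_{ij}=\sin\alpha_i\,\omega.$$
Also $w_{ij}+w_{jl}+w_{li}=0$, so
$$w_{ij}\wedge w_{jl}=w_{jl}\wedge w_{li}=w_{li}\wedge w_{ij}.$$
In particular $J$ does not depend on the order of $i,j,l$. For $x\in\S_{ij}$ and $y\in\S_{jl}$ tending to the base point, $b(x,y)$ tends to $J\sin\alpha_j$, and similarly for the other pairs.

Each unordered pair of interfaces occurs twice in the double integral. Since $\alpha_i+\alpha_j+\alpha_l=2\pi$, the limiting contribution per unit area of $\G$ is
$$2\,\frac{(\pi-\alpha_i)+(\pi-\alpha_j)+(\pi-\alpha_l)}{2\pi}\,J=J.$$
This proves the lemma.
\end{proof}

\end{document}
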